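\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}

\begin{document}

\title[Oscillations in a Keller--Segel model]{On a Keller--Segel model with signal-dependent sensitivity: stable oscillations and Lorenz attractors in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether bounded solutions must approach equilibria in the Neumann problem for the mass-conserving Keller--Segel model
$$
\begin{cases}
u_t=\nabla\cdot\big(\gamma(v)(\nabla u-u\chi(v)\nabla v)\big),& x\in\Omega,\ t>0,\\[0.2cm]
\tau v_t=\Delta v-v+u,& x\in\Omega,\ t>0,
\end{cases}
$$
where $\Omega\subset\R^n$ $(n\geq2)$, $\tau\geq0$ and $\gamma>0$. For constant $\chi$ they do, because of a Lyapunov functional. We show that the answer is negative as soon as $v\chi(v)>1$ and $(\chi/(\chi^2+\chi'))''\neq0$ at a single point. In that case there is a smooth strictly convex domain carrying a stable time-periodic solution and, if $n\geq3$, one carrying a geometric Lorenz attractor. The result holds for every $\tau$ and $\gamma$. It covers the receptor law $\chi_0/(1+v)^2$ with $\chi_0>4$ and all power laws $\chi_0v^{-k}$ with $\chi_0>0$ and $k\neq0,1$.
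\end{abstract}

\maketitle

\section{Introduction}

In the modeling of chemotaxis, the sensitivity function records how strongly cells respond to a chemical gradient at a given concentration. The most studied form of the Keller--Segel model \cite{KS70,KS71} takes it to be constant. Since receptors saturate, applications usually call for signal-dependent laws instead, such as the receptor law $\chi_0/(1+v)^2$ of \cite{LS76} or the more general $\chi_0/(a+v)^k$. The random motility of the cells may depend on the signal as well \cite{Fu12}. We refer to \cite{HP09} for a survey of these choices.

In this paper, we study the long time behavior of the Neumann problem
\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot\big(\gamma(v)(\nabla u-u\chi(v)\nabla v)\big),& x\in\Omega,\ t>0,\\[0.2cm]
\tau v_t=\Delta v-v+u,& x\in\Omega,\ t>0,\\[0.2cm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0,& x\in\partial\Omega,\ t>0.
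\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ $(n\geq2)$ is a smooth bounded domain, $u$ is the cell density and $v$ is the concentration of a signal secreted by the cells. The motility $\gamma>0$ and the sensitivity $\chi$ are $C^\infty$ functions on $(0,\infty)$. The constant $\tau\geq0$ is the relaxation time of the signal. There is neither birth nor death, so $\int_\Omega u$ is conserved. The choice $\gamma\equiv1$ gives the usual model with signal-dependent sensitivity, while $\chi=-\gamma'/\gamma$ gives the local sensing equation $u_t=\Delta(\gamma(v)u)$.

For constant $\chi>0$, the problem has a Lyapunov functional \cite{GZ98,NSY97}, and bounded solutions approach the set of steady states; see \cite{FLP07} for convergence to a single one. For non-constant $\chi$, boundedness is known in many cases, for instance under smallness conditions \cite{MY17}, or for decaying sensitivities in the planar parabolic-elliptic problem \cite{FS16}. The available stabilization results \cite{Ahn19,BLM20,WY18} concern weak chemotaxis, where solutions tend to a constant. When chemotaxis is strong enough to produce the patterns of \cite{Sch85}, it has, to our knowledge, remained open whether bounded solutions always settle down, even for the receptor law. Sustained oscillations are familiar once logistic growth \cite{PH11} or a second, repulsive signal \cite{LSW13} is added. They have also been studied recently in a mass-conserving reaction-diffusion model \cite{NT26}.

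The difficulty is visible in the natural energy identity. If $h>0$ solves $h'=\chi h$, then positive solutions of \eqref{KS} satisfy
\begin{equation}\label{energy}
\begin{split}
&\frac{d}{dt}\int_\Omega\Big[u\ln\frac{u}{h(v)}+\frac{\chi(v)}2|\nabla v|^2+\int_1^v s\chi(s)\,ds\Big]\\
&\quad+\int_\Omega\gamma(v)u\Big|\nabla\ln\frac u{h(v)}\Big|^2+\tau\int_\Omega\chi(v)v_t^2=-\frac12\int_\Omega\chi'(v)v_t|\nabla v|^2 ,
\end{split}
\end{equation}
and the right-hand side has no sign. Yet oscillations are not easy to produce either, because a constant state never undergoes a Hopf bifurcation; see \eqref{disp}. We shall find them near non-constant steady states, assuming only that there is one $v_*>0$ with
\begin{equation}\label{H}
v_*\chi(v_*)>1,\qquad(\chi^2+\chi')(v_*)\neq0,\qquad\Big(\frac{\chi}{\chi^2+\chi'}\Big)''(v_*)\neq0.
\end{equation}
The first inequality says exactly that the constant state $(v_*,v_*)$ is unstable on large domains. The other two are nondegeneracy conditions. \textbf{Under \eqref{H}, for every $\tau\geq0$ and every motility $\gamma$, bounded solutions of \eqref{KS} need not approach equilibria, even in convex domains.} More precisely:
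\begin{itemize}
\item[(R1)] If $n\geq2$, there is a smooth strictly convex domain on which \eqref{KS} has a non-stationary periodic solution that attracts all nearby solutions of the same mass.
\item[(R2)] If $n\geq3$, there is a smooth strictly convex domain on which \eqref{KS} has a geometric Lorenz attractor.
\end{itemize}
See Theorems \ref{thm-per} and \ref{thm-lor} for the full statements. \textbf{In particular, on these domains \eqref{KS} has no strict Lyapunov functional.} This applies to the receptor law throughout its pattern-forming range $\chi_0>4$. It also applies to $\chi_0v^{-k}$ with $k\neq0$ arbitrarily small. The logarithmic sensitivity $\chi_0/(a+v)$ violates \eqref{H} and is not covered; see Remark \ref{rk}.

We work on domains whose first positive Neumann eigenvalue has multiplicity $n$. The slow dynamics near the constant state are then of gradient type to leading order. At a steady state of small amplitude $s$, however, conservation of mass adds a rank-one term to the linearization. We show that its antisymmetric part has exact order $s^4$, with a coefficient that is nonzero by the last condition in \eqref{H}. By deforming the boundary, we reduce the symmetric part to the same order, and we prescribe both this part and the quadratic terms.

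Realizing vector fields on center manifolds, with the domain as a design parameter, is an idea of Pol\'a\v cik and of Dancer and Pol\'a\v cik \cite{DP99,Pol02}. Our control of a multiple eigenvalue is a transversality argument in the spirit of \cite{CdV88}, based on Hadamard's variational formulas \cite{Hen05}.

The paper is arranged as follows. Section 2 collects the tools from dynamical systems and reduces \eqref{KS} to an ODE. In Section 3, we construct the domains and the steady states. The results on long time behavior are proved in Section 4.

Throughout, \eqref{H} is assumed. A domain is called strictly convex if its principal curvatures are positive. We write $e_1,\dots,e_n$ for the standard basis of $\R^n$, and $\Sym M$, $\Skew M$ for the symmetric and antisymmetric parts of a matrix $M$. Given functions $\varphi_1,\dots,\varphi_n$ and $a\in\R^n$, we put $\varphi_a=\sum_ia_i\varphi_i$.

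\section{Preliminaries and local reduction}

We begin with the center manifold theorem for fully nonlinear parabolic equations. The version with parameters follows by adjoining them as constant unknowns.

\begin{lemma}[{\cite[Section 9.2]{Lun95}}]\label{CM}
Let the Banach space $X_1$ be densely and compactly embedded in $X_0$. Let $\mathcal F$ be a smooth map from a neighborhood of $(0,0)$ in $X_1\times\R^l$ to $X_0$, with $\mathcal F(0,0)=0$. Suppose that $\mathcal L=D_z\mathcal F(0,0)$, with domain $X_1$, generates an analytic semigroup, that $0$ is a semisimple eigenvalue, and that all other eigenvalues have negative real part.

Then, for each $k\geq3$, the equation $z_t=\mathcal F(z,p)$ has a $C^k$ family of local invariant manifolds for small $p$. They are graphs over a neighborhood of $0$ in $\ker\mathcal L$, tangent to $\ker\mathcal L$ when $p=0$, and they contain all small equilibria. They attract solutions exponentially, with asymptotic phase, as long as these stay small. In particular, a sufficiently small compact invariant set that is asymptotically stable within the manifold is asymptotically stable in $X_1$.
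\end{lemma}

By a geometric Lorenz attractor we mean an attractor described by the model of Afraimovich, Bykov and Shilnikov \cite{ABS82}. It lies in a trapping region, contains infinitely many periodic orbits and has positive topological entropy. The conditions of that model persist under $C^k$-small perturbations of the vector field, for a fixed sufficiently large $k$. The next result, whose proof is computer assisted, is needed only for Theorem \ref{thm-lor}.

\begin{lemma}[\cite{CTZ18}]\label{SM}
There are $\alpha_1,\alpha_2>0$ for which the Shimizu--Morioka system
\begin{equation}\label{SMeq}
x'=y,\qquad y'=x-\alpha_1y-xz,\qquad z'=-\alpha_2z+x^2
\end{equation}
has a geometric Lorenz attractor.
\end{lemma}

We now normalize $h$ and introduce some constants:
\begin{equation}\label{const}
\begin{gathered}
h(v)=v_*\exp\Big(\int_{v_*}^v\chi\Big),\qquad f(v)=h(v)-v,\qquad\gamma_*=\gamma(v_*),\\
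\mu=f'(v_*)=v_*\chi(v_*)-1>0,\qquad\beta=\frac{\gamma_*\mu}{1+\mu+\tau\gamma_*\mu}>0.
\end{gathered}
\end{equation}
Thus $f(v_*)=0$, and the first equation of \eqref{KS} reads
$$u_t=\nabla\cdot\Big(\gamma(v)h(v)\nabla\frac{u}{h(v)}\Big).$$
Since $h'/h''=\chi/(\chi^2+\chi')$, condition \eqref{H} gives $h''(v_*)\neq0$ and the Wronskian relation
\begin{equation}\label{wr}
\mathcal W(1,h,h',vh')=\mathcal W(h',h'',vh'')=(h'')^3\Big(\frac{h'}{h''}\Big)''\neq0\quad\text{at }v_*.
\end{equation}

Fix $r>n$, and let $W^{2,r}_N$ consist of the $W^{2,r}$ functions with zero normal derivative. If $\tau>0$, the state is $(u,v)$, with $X_1=(W_N^{2,r})^2$ and $X_0=(L^r)^2$. If $\tau=0$, we substitute $v=(1-\Delta)^{-1}u$ and take $X_1=W_N^{2,r}$ and $X_0=L^r$. In this case a state written as a pair stands for its first component.

Let $(h(V),V)$ be a steady state. Adding a source $\eta$ to the right-hand side of the second equation changes the vector field at this state, to first order, by
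\begin{equation}\label{S}
S\eta=\begin{cases}(0,\eta/\tau),&\tau>0,\\[0.1cm]
-\nabla\cdot\big(\gamma(V)h(V)\nabla[\chi(V)(1-\Delta)^{-1}\eta]\big),&\tau=0.\end{cases}
\end{equation}
We write $S_*$ for this operator when $V\equiv v_*$.

We shall use smooth finite-dimensional families of smooth domains $\Omega_p$, with $p$ near some $p_*$. Functions on $\Omega_p$ are pulled back to $\Omega_{p_*}$ by diffeomorphisms that map normal segments to normal segments near the boundary. Such maps are defined in collar coordinates and joined to the identity by a cut-off. They depend smoothly on $p$ and preserve the Neumann condition. By adding constants to $u$, we also identify the set of states for which $u$ has mean value $m$ over $\Omega_p$ with one fixed hyperplane. In this way \eqref{KS} becomes a smooth equation on fixed spaces, with parameters $(p,m)$.

\begin{lemma}\label{red}
Suppose that the first positive Neumann eigenvalue of $-\Delta$ on $\Omega_{p_*}$ equals $\mu$ and has multiplicity $n$, with orthonormal eigenfunctions $\varphi_1,\dots,\varphi_n$. Then Lemma \ref{CM} applies at the state $(v_*,v_*)$ and the parameters $(p_*,v_*)$. The kernel is parametrized by
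$$\Theta_*a=((\mu+1)\varphi_a,\varphi_a),\qquad a\in\R^n,$$
and its spectral projection $P_*$ satisfies
\begin{equation}\label{PS}
P_*S_*\varphi_a=\beta\,\Theta_*a.
\end{equation}
In the coordinate $a$, the reduced vector field $\mathcal X(a,p,m)$ obeys
\begin{equation}\label{quad}
\mathcal X(a,p_*,v_*)=\beta\nabla C_{p_*}(a)+O(|a|^3),\qquad C_{p_*}(a):=\frac{h''(v_*)}6\int_{\Omega_{p_*}}\varphi_a^3 .
\end{equation}
\end{lemma}

\begin{proof}
The principal part of the linearization is triangular with positive diffusion coefficients, so the linearization generates an analytic semigroup. It acts separately on the eigenspaces of $-\Delta$. On the one with eigenvalue $\sigma$, its eigenvalues $\lambda$ solve
\begin{equation}\label{disp}
\tau\lambda^2+(1+\sigma+\tau\gamma_*\sigma)\lambda+\gamma_*\sigma(\sigma-\mu)=0.
\end{equation}
For $\sigma>\mu$, all roots have negative real part. For $\sigma\in\{0,\mu\}$, zero is a simple root and the other root, if any, is negative. The zero root for $\sigma=0$ is removed by fixing the mean of $u$. Hence Lemma \ref{CM} applies.

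For $\sigma=\mu$ and $\tau>0$, the linearization acts by the matrix
$$\begin{pmatrix}-\gamma_*\mu&\gamma_*\mu(\mu+1)\\ 1/\tau&-(\mu+1)/\tau\end{pmatrix},$$
with right null vector $(\mu+1,1)$ and left null vector $(1,\tau\gamma_*\mu)$. This gives \eqref{PS}. For $\tau=0$, we have $S_*\varphi_a=\gamma_*\mu\varphi_a$, and \eqref{PS} follows again.

Since $P_*$ annihilates the range of the linearization, the quadratic part of $\mathcal X$ can be computed along any family of states $(v_*,v_*)+\Theta_*a+O(|a|^2)$ with the right mass. Take $\tilde v=v_*+\varphi_a$ and $\tilde u=gh(\tilde v)$, where the constant $g=1+O(|a|^2)$ gives $\tilde u$ the mean $v_*$. For this pair the cell flux vanishes, and
$$\eta:=\Delta\tilde v-\tilde v+\tilde u=(g-1)v_*+\tfrac12h''(v_*)\varphi_a^2+O(|a|^3).$$
The vector field at this state is therefore $S_*\eta+O(|a|^3)$. Only the component of $\eta$ in the span of the $\varphi_i$ contributes to $P_*S_*\eta$. Its coordinates are $\nabla C_{p_*}(a)+O(|a|^3)$, so \eqref{PS} yields \eqref{quad}.
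\end{proof}

\section{Convex domains and degenerate steady states}

In this section, we first find a convex domain near which the eigenvalues and the cubic form in \eqref{quad} can be varied independently. We then use this freedom to construct steady states with a prescribed linearization.

\subsection{Deformations of a rounded cube}

Let $D=-D$ be a bounded convex domain whose first positive Neumann eigenvalue $\sigma$ has multiplicity $n$, with odd eigenfunctions $\varphi_1,\dots,\varphi_n$. Since $\varphi_a^2$ is even, the Neumann problem
$$-\Delta\xi_a-\sigma\xi_a=\varphi_a^2$$
has a unique even solution $\xi_a$. For a smooth vector field $Z$ on $\R^n$, put
$$B_Z(\phi,\eta)=\int_D\Big[(\nabla\phi\cdot\nabla\eta-\sigma\phi\eta)\,\nabla\cdot Z-\nabla\phi\cdot(\nabla Z+\nabla Z^T)\nabla\eta\Big].$$
We call such a domain \emph{flexible} if it has the following two properties.
\begin{itemize}
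\item[(F1)] The linear map
\begin{equation}\label{var}
Z\mapsto\Big(B_Z(\varphi_a,\varphi_a),\ \int_D\varphi_a^3\,\nabla\cdot Z-3B_Z(\varphi_a,\xi_a)\Big)
\end{equation}
is onto the space of pairs consisting of a quadratic and a cubic form in $a$.
\item[(F2)] The integral $\int_D\varphi^4$ is not constant on the $L^2$ unit sphere of the eigenspace.
\end{itemize}
These properties do not depend on the basis, and they are invariant under dilations of $D$.

\begin{lemma}\label{cube}
The cube $Q=(-\frac\pi2,\frac\pi2)^n$ is flexible.
\end{lemma}

\begin{proof}
Here $\sigma=1$, and we may take $\varphi_i=s_i:=\sin x_i$. Then
$$\int_Q\varphi_a^4=|Q|\Big(\frac34|a|^4-\frac38\sum_ia_i^4\Big),$$
which proves (F2).

Next, $(-\Delta-1)(s_is_j)=s_is_j$ for $i\neq j$, and $(-\Delta-1)(s_i^2-2)=3s_i^2$. Hence
$$\xi_a=\varphi_a^2-\frac23\sum_ia_i^2(s_i^2+1).$$
For smooth $\phi,\eta$ with zero normal derivatives, the divergence theorem gives
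\begin{align*}
B_Z(\phi,\eta)&=\int_{\partial Q}(\nabla\phi\cdot\nabla\eta-\phi\eta)\,Z\cdot\nu\\
&\quad+\int_Q\big[(Z\cdot\nabla\phi)(\Delta\eta+\eta)+(Z\cdot\nabla\eta)(\Delta\phi+\phi)\big].
\end{align*}
So the two forms in \eqref{var} are the integrals over $\partial Q$, against $Z\cdot\nu$, of
$$|\nabla\varphi_a|^2-\varphi_a^2=\sum_ia_i^2(1-2s_i^2)-2\sum_{i<j}a_ia_js_is_j$$
and of
\begin{align*}
\varphi_a^3-3(\nabla\varphi_a\cdot\nabla\xi_a-\varphi_a\xi_a)&=4\sum_ia_i^3(s_i^3-s_i)+8\sum_{i\neq j}a_i^2a_j(2s_i^2-1)s_j\\
&\quad+24\sum_{i<j<l}a_ia_ja_ls_is_js_l.
\end{align*}

The coefficients of the monomials in $a$ are polynomials in $(s_1,\dots,s_n)$ of degree at most three. Their leading monomials are distinct, so they are linearly independent. If \eqref{var} were not onto, a nontrivial linear combination of them would vanish on the boundary of $[-1,1]^n$. It would then be divisible by $\prod_i(1-s_i^2)$, which has degree $2n\geq4$. This is impossible, and (F1) follows.
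\end{proof}

\begin{lemma}\label{round}
There is a smooth, strictly convex, flexible domain $\Omega_0$ whose first positive Neumann eigenvalue is $\mu$.
\end{lemma}

\begin{proof}
For large $k$, the domains
$$Q_k=\Big\{x:\ \sum_i\cosh(kx_i)<\cosh(k\pi/2)\Big\}\subset Q$$
are smooth and strictly convex. They have all the symmetries of $Q$, and they eventually contain any compact subset of $Q$. Being convex and containing a fixed ball, they are uniformly Lipschitz and have uniformly bounded $H^1$ extension operators. We can therefore use the standard continuity of Neumann problems on such domains \cite[Section 3.7]{HP18}. With functions and their gradients extended by zero, the eigenvalues and the spectral projections converge to those of $Q$, and solutions with $L^2$-convergent data converge in $L^2$ together with their gradients.

For large $k$, let $E^k$ be the $n$-dimensional spectral subspace of $Q_k$ for the eigenvalues near $1$. The projection of $\mathrm{span}\{s_1,\dots,s_n\}$ to $E^k$ is an isomorphism that commutes with the symmetry group of the cube. Since this group acts irreducibly on the span, $E^k$ is a single eigenspace. For the same reason of equivariance, it consists of odd functions.

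Let $\varphi_i^k\in E^k$ be the projection of $s_i$. The $\varphi_i^k$ are uniformly bounded, by Moser iteration with a uniform Sobolev constant. Hence $(\varphi_a^k)^2\to\varphi_a^2$ in $L^2$. The even part of the spectrum stays away from $1$, so the functions $\xi_a^k$ converge together with their gradients.

Thus, for each fixed $Z$, the forms \eqref{var} converge to those of $Q$, and so do the integrals in (F2). Finitely many fields $Z$ suffice for (F1) on $Q$. By Lemma \ref{cube}, $Q_k$ is flexible for large $k$. A dilation of it is the required $\Omega_0$.
\end{proof}

Choose fields $Z_1,\dots,Z_l$ whose images under \eqref{var} span the target space for $D=\Omega_0$, and set
$$\Omega_p=\Big(\mathrm{id}+\sum_jp_jZ_j\Big)(\Omega_0),\qquad p\in\R^l\text{ small}.$$
These domains are smooth and strictly convex. Let $E_p$ be the $n$-dimensional Neumann spectral subspace of $\Omega_p$ for the eigenvalues near $\mu$. From now on, $\varphi_1,\dots,\varphi_n$ is an orthonormal basis of $E_p$ that depends smoothly on $p$. Define a symmetric matrix, a cubic form and a vector by
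\begin{equation}\label{data}
\begin{gathered}
(\Lambda_p)_{ij}=\int_{\Omega_p}\nabla\varphi_i\cdot\nabla\varphi_j,\qquad C_p(a)=\frac{h''(v_*)}6\int_{\Omega_p}\varphi_a^3,\\
(q_p)_j=\int_{\Omega_p}\varphi_1^3\varphi_j.
\end{gathered}
\end{equation}
At $p=0$, by (F2), we can take $\varphi_1$ to be a non-critical point of $\int\varphi^4$ on the unit sphere of $E_0$. Then $q_0$ is not parallel to $e_1$. After rotating the other basis functions, we have
\begin{equation}\label{q0}
q_0\in\mathrm{span}\{e_1,e_2\},\qquad q_0\cdot e_2\neq0.
\end{equation}
The sign of $q_0\cdot e_2$ is at our disposal, since $\varphi_2$ may be replaced by $-\varphi_2$.

\begin{lemma}\label{subm}
We have $\Lambda_0=\mu I$ and $C_0=0$, and the map $p\mapsto(\Lambda_p,C_p)$ is a submersion near $p=0$.
\end{lemma}

\begin{proof}
The first two claims hold because $E_0$ is an eigenspace of odd functions. For all test functions $\eta$, we have
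$$\int_{\Omega_p}\nabla\varphi_i\cdot\nabla\eta=\sum_j(\Lambda_p)_{ij}\int_{\Omega_p}\varphi_j\eta.$$
Let $Z$ be a combination of the $Z_j$. Pull this identity back by $\mathrm{id}+tZ$ and differentiate at $t=0$. With a dot denoting this derivative, we get
$$\int_{\Omega_0}(\nabla\dot\varphi_i\cdot\nabla\eta-\mu\dot\varphi_i\eta)+B_Z(\varphi_i,\eta)=\sum_j\dot\Lambda_{ij}\int_{\Omega_0}\varphi_j\eta.$$
The choice $\eta=\varphi_j$ gives $\dot\Lambda_{ij}=B_Z(\varphi_i,\varphi_j)$. The choice $\eta=\xi_a$ gives $\int\varphi_a^2\dot\varphi_a=-B_Z(\varphi_a,\xi_a)$. Therefore \eqref{var} is the derivative of $(a\cdot\Lambda_pa,\int_{\Omega_p}\varphi_a^3)$ in the direction $Z$. As $h''(v_*)\neq0$, the conclusion follows from (F1).
\end{proof}

\subsection{Steady states with prescribed linearization}

Every positive solution of the Neumann problem $\Delta V+f(V)=0$ gives a steady state $(h(V),V)$ of \eqref{KS}. For small $p$, the operator $\Delta+\mu$ is invertible on the $L^2$-orthogonal complement $E_p^\perp$. By the implicit function theorem, for small $(s,p)$ there is a unique function
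$$V=v_*+w,\qquad w=s\varphi_1+w^\perp,\qquad w^\perp\in E_p^\perp,\quad w^\perp=O(s^2),$$
which satisfies the Neumann condition and $\Delta V+f(V)\in E_p$. It depends smoothly on $(s,p)$. Writing $\Delta V+f(V)=\varphi_F$ with $F=F(s,p)\in\R^n$, we have
\begin{equation}\label{F}
F=s(\mu I-\Lambda_p)e_1+s^2\nabla C_p(e_1)+O(s^3).
\end{equation}

Let $L=\Delta+f'(V)$, with the Neumann condition. There are unique $\tilde\varphi_j\in\varphi_j+E_p^\perp$ and $\zeta\in E_p^\perp$ such that
$$L\tilde\varphi_j\in E_p,\qquad L\zeta+h(V)\in E_p.$$
At $s=0$, they are $\tilde\varphi_j=\varphi_j$ and $\zeta=-v_*/\mu$. For a function $g=g(v)$, let $\langle g\rangle\in\R^n$ be the vector with components $\int_{\Omega_p}g(V)\tilde\varphi_j$. We define
\begin{equation}\label{N}
\begin{gathered}
H_{ij}=\int_{\Omega_p}\tilde\varphi_iL\tilde\varphi_j,\qquad b=\langle h\rangle,\qquad c=\langle h'\rangle,\\
d=\int_{\Omega_p}\big(h(V)+h'(V)\zeta\big),\qquad N=H-\frac{bc^T}{d}.
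\end{gathered}
\end{equation}
The matrix $H$ is symmetric. Testing with $\tilde\varphi_i$ and using $\int\zeta L\tilde\varphi_i=0$, we find that
\begin{equation}\label{LH}
L\tilde\varphi_a=\varphi_{Ha},\qquad L\zeta+h(V)=\varphi_b.
\end{equation}
The functions in $E_p$ have mean zero, and $H_{ij}=\int\varphi_iL\tilde\varphi_j$. It follows that
\begin{equation}\label{exp}
\begin{gathered}
b,c=O(s),\qquad d=-\frac{v_*|\Omega_p|}{\mu}+O(s),\\
H=\mu I-\Lambda_p+s\nabla^2C_p(e_1)+O(s^2).
\end{gathered}
\end{equation}
In particular, $N$ is well defined. The next lemma shows that it governs the linearization at fixed mass.

\begin{lemma}\label{lin}
Suppose that $F(s,p)=0$, and let $\mathcal L$ be the linearization of \eqref{KS} at $(h(V),V)$. For $a\in\R^n$, put
$$\psi=-\frac{c\cdot a}{d},\qquad\phi=\tilde\varphi_a+\psi\zeta,\qquad\Theta a=\big(h(V)\psi+h'(V)\phi,\ \phi\big).$$
Then the first component of $\Theta a$ has integral zero, and
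\begin{equation}\label{LT}
\mathcal L\,\Theta a=S\varphi_{Na}.
\end{equation}
\end{lemma}

\begin{proof}
The integral equals $\psi d+c\cdot a=0$. Along the pair $\Theta a$, the variation of $u/h(v)$ is the constant $\psi$, so the variation of the cell flux vanishes. By \eqref{LH}, the variation of $\Delta v-v+u$ is
$$L\phi+h(V)\psi=\varphi_{Ha}+\psi\varphi_b=\varphi_{Na}.$$
This proves \eqref{LT} for $\tau>0$. For $\tau=0$, it shows that the actual variation of $v=(1-\Delta)^{-1}u$ is $\phi+(1-\Delta)^{-1}\varphi_{Na}$. Then \eqref{LT} follows from \eqref{S}.
\end{proof}

We now come to the main step, in which the last condition of \eqref{H} is used.

\begin{lemma}\label{key}
There is a constant $\omega\neq0$, depending only on $\chi$ and $v_*$, with the following property. Let $p_*$ be small, with $\Lambda_{p_*}=\mu I$ and $\nabla C_{p_*}(e_1)=0$, and let $G_0$ be any symmetric matrix. Then there is a smooth curve $p(s)$ with $p(0)=p_*$ along which $F=0$ and
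\begin{equation}\label{Nexp}
N=s^4(G_0+A_{p_*})+O(s^5),\qquad A_p:=\frac{\omega}{|\Omega_p|}\big(e_1q_p^T-q_pe_1^T\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{The symmetric part.} Let $G=\Sym N$. We have $\nabla^2C_p(e_1)e_1=2\nabla C_p(e_1)$. Hence, by \eqref{F} and \eqref{exp}, the function
$$K(s,p)=\frac{sG(s,p)e_1-F(s,p)}{s^2}$$
extends smoothly to $s=0$, and
$$(G,K)(0,p)=\big(\mu I-\Lambda_p,\ \nabla C_p(e_1)\big).$$
This map of $p$ vanishes at $p_*$, and it is a submersion there by Lemma \ref{subm}. The implicit function theorem gives a smooth curve $p(s)$ through $p_*$ on which
$$G=s^4G_0,\qquad K=s^3G_0e_1.$$
On this curve, $F=sGe_1-s^2K=0$.

\textbf{The antisymmetric part.} We work on the curve just found, and set
$$\varrho(v)=(v-v_*)f'(v)-f(v).$$
Then $L1=f'(V)$ and, since $F=0$, also $Lw=\varrho(V)$. The symmetry of $L$ and \eqref{LH} give the two exact identities
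\begin{equation}\label{ids}
\langle f'\rangle=0,\qquad\langle\varrho\rangle=sHe_1.
\end{equation}
The first one shows that $c=\langle1\rangle$. Since $H=s^4G_0+\Sym(bc^T)/d$, the second one becomes
\begin{equation}\label{rho}
\langle\varrho\rangle=\frac{s}{2d}(c_1b+b_1c)+O(s^5).
\end{equation}

The functions $f'$, $v-v_*$, $\varrho$ and $(v-v_*)^3$ vanish at $v_*$ to the exact orders $0$, $1$, $2$ and $3$, because $\mu\neq0$ and $h''(v_*)\neq0$. Thus every smooth $g$ has a unique expansion
$$g=\ell_0(g)f'+\ell_1(g)(v-v_*)+\ell_2(g)\varrho+\ell_3(g)(v-v_*)^3+O(|v-v_*|^4).$$
Put $y=\langle v-v_*\rangle=se_1+O(s^2)$, and note that $\langle(v-v_*)^3\rangle=s^3q_{p_*}+O(s^4)$. By \eqref{ids},
\begin{equation}\label{gexp}
\langle g\rangle=\ell_1(g)y+\ell_2(g)\langle\varrho\rangle+\ell_3(g)s^3q_{p_*}+O(s^4).
\end{equation}
From \eqref{rho} and $b,c=O(s)$, we first get $\langle\varrho\rangle=O(s^3)$. By \eqref{gexp}, both $b$ and $c$ are then multiples of $y$ up to $O(s^3)$. Returning to \eqref{rho}, we see that $\langle\varrho\rangle$ is an $O(s^2)$ scalar multiple of $y$, up to $O(s^5)$. Hence
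\begin{align*}
b&=\big(\ell_1(h)+O(s^2)\big)y+\ell_3(h)s^3q_{p_*}+O(s^4),\\
c&=\big(\ell_1(1)+O(s^2)\big)y+\ell_3(1)s^3q_{p_*}+O(s^4),
\end{align*}
where the factors of $y$ are scalars. The terms in $yy^T$ cancel from $bc^T-cb^T$, and we are left with
$$bc^T-cb^T=Ws^4\big(e_1q_{p_*}^T-q_{p_*}e_1^T\big)+O(s^5),$$
where $W=\ell_1(h)\ell_3(1)-\ell_3(h)\ell_1(1)$.

Now $W\neq0$ exactly when the Taylor polynomials of degree three of $f',\varrho,h,1$ at $v_*$ are linearly independent. Since
$$f'=h'-1,\qquad\varrho=vh'-v_*h'-h+v_*,$$
these four functions have the same span as $1,h,h',vh'$. So \eqref{wr} gives $W\neq0$. Finally, $\Skew N=-(bc^T-cb^T)/(2d)$. In view of \eqref{exp}, this proves \eqref{Nexp} with $\omega=\mu W/(2v_*)$.
\end{proof}

\section{Long time behavior of bounded solutions}

We first combine Sections 2 and 3 to realize a class of quadratic ODEs within \eqref{KS}. We then exhibit members of this class that have the desired attractors.

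\subsection{Realization of quadratic systems}

\begin{theorem}\label{thm-real}
Let $n\geq2$ and $\tau\geq0$, and assume \eqref{H}. Let $M$ be an $n\times n$ matrix such that $\Skew M$ is a nonzero multiple of $e_1e_2^T-e_2e_1^T$. Let $C$ be a cubic form on $\R^n$ with $\nabla C(e_1)=0$.

Then, for any $R,\varepsilon>0$ and $k\geq3$, there are a smooth strictly convex domain $\Omega$ and a number $m>0$ with the following property. Restricted to the states in which $u$ has mean $m$, problem \eqref{KS} has an $n$-dimensional local invariant manifold, which is attracting in the sense of Lemma \ref{CM} and lies uniformly within $\varepsilon$ of $(v_*,v_*)$. In suitable coordinates, and after multiplying time by a positive constant, the vector field on this manifold is $\varepsilon$-close in $C^k(\{|Y|\leq R\})$ to that of
\begin{equation}\label{target}
Y'=MY+\nabla C(Y).
\end{equation}
\end{theorem}

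\begin{proof}
By \eqref{q0}, we can choose the sign of $\varphi_2$ and a number $\theta>0$ such that $A_0=\theta\Skew M$. By Lemma \ref{subm}, for small $\kappa>0$ there is $p_*$ with
$$\Lambda_{p_*}=\mu I,\qquad C_{p_*}=\kappa C,\qquad p_*\to0\ \text{ as }\kappa\to0.$$
We fix $\kappa$ so small that $M_*:=\Sym M+\theta^{-1}A_{p_*}$ is as close to $M$ as we wish.

Lemma \ref{red} provides the invariant manifolds and the reduced field $\mathcal X$ near $(p_*,v_*)$. Lemma \ref{key}, with $G_0=\theta\Sym M$, provides steady states $(h(V_s),V_s)$ on $\Omega_{p(s)}$ for which
$$N=\theta s^4M_*+O(s^5).$$
Let $m(s)$ be the mean of $h(V_s)$, and write $\mathcal X_s=\mathcal X(\cdot,p(s),m(s))$. As $s\to0$, the steady states tend to $(v_*,v_*)$. They therefore lie on the invariant manifolds and correspond to zeros $a_s\to0$ of $\mathcal X_s$.

Let $\mathcal L_s$, $\Theta_s$ and $S_s$ be the operators of Lemma \ref{lin} at these states. Let $P_s$ be the spectral projection for the $n$ eigenvalues of $\mathcal L_s$ near zero, in the space of perturbations with zero mass. Then $P_s\to P_*$, $S_s\to S_*$ and $P_s\Theta_s\to\Theta_*$. In particular, $P_s\Theta_s$ is an isomorphism from $\R^n$ onto the range of $P_s$. By \eqref{PS}, we have $P_sS_s\varphi_a=P_s\Theta_sJ_sa$ with matrices $J_s\to\beta I$. Applying $P_s$ to \eqref{LT}, we obtain
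$$\mathcal L_sP_s\Theta_s=P_s\Theta_sJ_sN.$$
The tangent space of the invariant manifold at the steady state is invariant under $\mathcal L_s$ and carries $n$ eigenvalues near zero. It is thus the range of $P_s$. Consequently, $D\mathcal X_s(a_s)$ is conjugate to $J_sN$ by a matrix that tends to $I$, and so
\begin{equation}\label{DX}
D\mathcal X_s(a_s)=\beta\theta s^4\big(M_*+o(1)\big).
\end{equation}

We now substitute $a=a_s+\kappa^{-1}\theta s^4Y$ and use $\beta\theta s^4t$ as the new time. The reduced equation becomes
$$Y'=\frac{\kappa}{\beta\theta^2s^8}\,\mathcal X_s\big(a_s+\kappa^{-1}\theta s^4Y\big).$$
The right-hand side vanishes at $Y=0$, and its derivative there tends to $M_*$ by \eqref{DX}. By \eqref{quad} and continuity, its second derivatives tend to those of $\nabla C$, uniformly for $|Y|\leq R$. Its derivatives of orders $3,\dots,k$ are $O(s^4)$. Hence it converges to $M_*Y+\nabla C(Y)$ in $C^k(\{|Y|\leq R\})$. It remains to take $\Omega=\Omega_{p(s)}$ and $m=m(s)$ with $s>0$ small.
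\end{proof}

\subsection{Stable periodic solutions for $n\geq2$}

\begin{theorem}\label{thm-per}
Let $n\geq2$ and $\tau\geq0$, and assume \eqref{H}. Then there is a smooth, bounded, strictly convex domain $\Omega\subset\R^n$ on which \eqref{KS} has a positive, non-stationary, time-periodic classical solution. This solution is orbitally exponentially stable in $X_1$ among solutions of the same mass. Moreover, all initial data in a nonempty open subset of $X_1$ give global bounded solutions that converge to non-stationary periodic orbits.
\end{theorem}

\begin{proof}
Consider the system
$$Y_1'=Y_1-2Y_2,\qquad Y_2'=Y_1+(\delta-1)Y_2+Y_2^2,\qquad Y_j'=-Y_j\quad(j\geq3).$$
It has the form \eqref{target} with $C=Y_2^3/3$, and it satisfies the hypotheses of Theorem \ref{thm-real}. For $y=Y_2$, the first two equations are equivalent to
$$y''-\delta y'+(1+\delta)y=2yy'-y^2.$$
For small $\delta$, the eigenvalues at the origin are complex with real part $\delta/2$, and they equal $\pm i$ at $\delta=0$.

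For an equation $y''+y=g(y,y')$ with $g$ quadratic, the cubic coefficient in the radial Hopf normal form is $\frac1{16}g_{yy'}(g_{yy}+g_{y'y'})$; see \cite[Section 3.4]{GH83}. Here it equals $-\frac14$. The bifurcation is therefore supercritical, and for a fixed small $\delta>0$ the system has a hyperbolic attracting periodic orbit.

Such an orbit persists under $C^1$-small perturbations. Theorem \ref{thm-real} places it on an invariant manifold of \eqref{KS}, and Lemma \ref{CM} gives its stability at fixed mass. The solution is positive because it is uniformly close to $(v_*,v_*)$, and it is classical by parabolic regularity. Finally, the reduced field depends continuously on $m$. So the orbit persists for all nearby masses, with a uniform neighborhood of attraction. This gives the open set of initial data.
\end{proof}

\subsection{Lorenz attractors for $n\geq3$}

\begin{theorem}\label{thm-lor}
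Let $n\geq3$ and $\tau\geq0$, and assume \eqref{H}. Then there are a smooth, bounded, strictly convex domain $\Omega\subset\R^n$ and a mass for which \eqref{KS} has a three-dimensional, locally invariant and locally attracting manifold of positive states that carries a geometric Lorenz attractor. In particular, \eqref{KS} has infinitely many periodic orbits and a compact invariant set of positive topological entropy.
\end{theorem}

\begin{proof}
Take $\alpha_1,\alpha_2$ from Lemma \ref{SM}, let $\delta\in(0,1)$, and consider
\begin{equation}\label{pre}
\begin{cases}
Y_1'=-\delta\alpha_1Y_1+\delta^2Y_2-Y_2Y_3,\\
Y_2'=Y_1+2Y_2Y_3-Y_1Y_3,\\
Y_3'=-\delta\alpha_2Y_3+Y_2^2-Y_1Y_2,\\
Y_j'=-Y_j\quad(j\geq4).
\end{cases}
\end{equation}
This is \eqref{target} with $C=Y_2^2Y_3-Y_1Y_2Y_3$. We have $\nabla C(e_1)=0$ and
$$\Skew M=\frac{\delta^2-1}2\big(e_1e_2^T-e_2e_1^T\big),$$
so Theorem \ref{thm-real} applies.

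We use the scaling known from the normal form theory of \cite{SST93}. Put $Y_1=\delta^{5/2}y$, $Y_2=\delta^{3/2}x$ and $Y_3=\delta^2z$, and take $\delta t$ as the new time. The first three equations become
$$x'=y+2\delta xz-\delta^2yz,\qquad y'=x-\alpha_1y-xz,\qquad z'=-\alpha_2z+x^2-\delta xy.$$
As $\delta\to0$, this system converges to \eqref{SMeq} with all derivatives on bounded sets. The remaining variables decay at the rate $1/\delta$.

We may therefore fix $\delta$ so small that \eqref{pre} has a geometric Lorenz attractor in the subspace $\{Y_j=0,\ j\geq4\}$. If $n>3$, we also take $\delta$ so small that this subspace is normally attracting of order $k$ on a ball containing the trapping region. Both the attracting manifold \cite{Fen71} and the attractor on it persist under sufficiently small smooth perturbations. The conclusion now follows from Theorem \ref{thm-real} and Lemma \ref{CM}.
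\end{proof}

\begin{remark}\label{rk}
{\rm (i)} Let $\chi(v)=\chi_0(a+v)^{-k}$ with $\chi_0>0$, $a\geq0$ and $k\neq0,1$. Then
$$\frac{\chi^2+\chi'}{\chi}=\frac{\chi_0}{(a+v)^k}-\frac{k}{a+v},$$
which is neither zero nor the reciprocal of an affine function. By analyticity, \eqref{H} holds at some point whenever $\sup_{v>0}v\chi(v)>1$. This is automatic if $k<1$ or $a=0$. Otherwise it means $\chi_0>a^{k-1}k^k/(k-1)^{k-1}$, which for the receptor law is $\chi_0>4$. Hence stabilization results such as \cite{BLM20} cannot be extended to all convex domains for any $\chi_0$ in the pattern-forming range, even if non-constant limits are allowed.

{\rm (ii)} More generally, let $\chi$ be real analytic with $\sup_{v>0}v\chi(v)>1$. Then \eqref{H} fails at every point only if $h''\equiv0$ or $h'/h''$ is affine. This means that $h$ has one of the forms
$$c_1+c_2e^{kv},\qquad c_1+c_2|v+c_3|^k,\qquad c_1+c_2\ln|v+c_3|.$$
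Some exception is necessary, since \eqref{energy} rules out periodic solutions for constant $\chi>0$. Our argument decides nothing for the other members of this list, which include the logarithmic sensitivity.

{\rm (iii)} For the local sensing model, $h$ is a multiple of $1/\gamma$. Consider a sigmoidal motility $\gamma(v)=(\gamma_0+\gamma_\infty v^j)/(1+v^j)$ with $j>1$ and $\gamma_0>\gamma_\infty>0$. Then $h$ is bounded and non-constant with $h'(0)=0$, so it is not in the list of {\rm (ii)}. Theorems {\rm\ref{thm-per}} and {\rm\ref{thm-lor}} thus apply whenever $-v\gamma'(v)>\gamma(v)$ at some point.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABS82} V.S. Afraimovich, V.V. Bykov and L.P. Shilnikov, On attracting structurally unstable limit sets of Lorenz attractor type, Trudy Moskov. Mat. Obshch. 44 (1982), 150--212.
\bibitem{Ahn19} J. Ahn, Global well-posedness and asymptotic stabilization for chemotaxis system with signal-dependent sensitivity, J. Differential Equations 266 (2019), 6866--6904.
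\bibitem{BLM20} T. Black, J. Lankeit and M. Mizukami, Stabilization in the Keller--Segel system with signal-dependent sensitivity, Appl. Anal. 99 (2020), 2877--2891.
\bibitem{CTZ18} M.J. Capi\'nski, D. Turaev and P. Zgliczy\'nski, Computer assisted proof of the existence of the Lorenz attractor in the Shimizu--Morioka system, Nonlinearity 31 (2018), 5410--5440.
\bibitem{CdV88} Y. Colin de Verdi\`ere, Sur une hypoth\`ese de transversalit\'e d'Arnold, Comment. Math. Helv. 63 (1988), 184--193.
\bibitem{DP99} E.N. Dancer and P. Pol\'a\v cik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. 140 (1999), no. 668.
\bibitem{FLP07} E. Feireisl, Ph. Lauren\c cot and H. Petzeltov\'a, On convergence to equilibria for the Keller--Segel chemotaxis model, J. Differential Equations 236 (2007), 551--569.
\bibitem{Fen71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971), 193--226.
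\bibitem{Fu12} X. Fu, L.-H. Tang, C. Liu, J.-D. Huang, T. Hwa and P. Lenz, Stripe formation in bacterial systems with density-suppressed motility, Phys. Rev. Lett. 108 (2012), 198102.
\bibitem{FS16} K. Fujie and T. Senba, Global existence and boundedness in a parabolic-elliptic Keller--Segel system with general sensitivity, Discrete Contin. Dyn. Syst. Ser. B 21 (2016), 81--102.
\bibitem{GZ98} H. Gajewski and K. Zacharias, Global behaviour of a reaction-diffusion system modelling chemotaxis, Math. Nachr. 195 (1998), 77--114.
\bibitem{GH83} J. Guckenheimer and P. Holmes, Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields, Springer, 1983.
\bibitem{HP18} A. Henrot and M. Pierre, Shape Variation and Optimization, European Mathematical Society, 2018.
\bibitem{Hen05} D. Henry, Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations, Cambridge University Press, 2005.
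\bibitem{HP09} T. Hillen and K.J. Painter, A user's guide to PDE models for chemotaxis, J. Math. Biol. 58 (2009), 183--217.
\bibitem{KS70} E.F. Keller and L.A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{KS71} E.F. Keller and L.A. Segel, Model for chemotaxis, J. Theoret. Biol. 30 (1971), 225--234.
\bibitem{LS76} I.R. Lapidus and R. Schiller, Model for the chemotactic response of a bacterial population, Biophys. J. 16 (1976), 779--789.
\bibitem{LSW13} P. Liu, J. Shi and Z.-A. Wang, Pattern formation of the attraction-repulsion Keller--Segel system, Discrete Contin. Dyn. Syst. Ser. B 18 (2013), 2597--2625.
\bibitem{Lun95} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.
\bibitem{MY17} M. Mizukami and T. Yokota, A unified method for boundedness in fully parabolic chemotaxis systems with signal-dependent sensitivity, Math. Nachr. 290 (2017), 2648--2660.
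\bibitem{NSY97} T. Nagai, T. Senba and K. Yoshida, Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis, Funkcial. Ekvac. 40 (1997), 411--433.
\bibitem{NT26} S. Navia Rafide and U. Thiele, Routes to chaos in a mass-conserving two-species reaction-diffusion model, arXiv:2609.26400.
\bibitem{PH11} K.J. Painter and T. Hillen, Spatio-temporal chaos in a chemotaxis model, Phys. D 240 (2011), 363--375.
\bibitem{Pol02} P. Pol\'a\v cik, Parabolic equations: asymptotic behavior and dynamics on invariant manifolds, in: Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002, 835--883.
\bibitem{Sch85} R. Schaaf, Stationary solutions of chemotaxis systems, Trans. Amer. Math. Soc. 292 (1985), 531--556.
\bibitem{SST93} A.L. Shilnikov, L.P. Shilnikov and D.V. Turaev, Normal forms and Lorenz attractors, Internat. J. Bifur. Chaos 3 (1993), 1123--1139.
\bibitem{WY18} M. Winkler and T. Yokota, Stabilization in the logarithmic Keller--Segel system, Nonlinear Anal. 170 (2018), 123--141.
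\end{thebibliography}

\end{document}
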